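# Universality of Structure Functions throughout the Inertial-Convective Range in Kraichnan's Model of a Passive Scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the structure functions of every order $q\ge2$ in Kraichnan's model are insensitive to the dissipation mechanism over the whole inertial-convective range. In a periodic box, their relative deviation from the zero-diffusivity values is at most $C(\eta/r)^\beta$, with an explicit $\beta>0$, at all separations $r$ above the dissipation length $\eta$. This holds in every dimension $d\geq2$, for every velocity exponent $0<\zeta<2$, for diffusion or hyperdiffusion of any order, and with or without a viscous cutoff of the velocity. Hence no such mechanism can alter a scaling exponent or an amplitude. The proof needs neither the values of the exponents nor a maximum principle for the dissipative equation. It also gives uniform convergence of all correlation functions, including at coinciding points.

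&nbsp;

Since Kolmogorov [1], theories of turbulence have assumed that motions much larger than the dissipation length $\eta$ do not depend on how dissipation takes place. Simulations which use hyperviscosity to lengthen the inertial range rely on this assumption. Intermittency makes it delicate, because high-order statistics are governed by rare events with sharp gradients, and these are the events on which dissipation acts. Lévêque and She [2] reported shell-model exponents that changed with the order of the hyperviscosity. L'vov, Procaccia and Vandembroucq [3] argued that this was a finite-size effect, while hyperviscosity of very high order can produce a partly thermalized range [4]. To decide the question in a given model, one needs a bound on the *relative* error of the structure functions that is uniform over the inertial range.

We obtain such a bound for Kraichnan's passive scalar [5]. On the torus $(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, with volume normalized to one, the scalar obeys

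$$d\theta+\sum_n g(\eta k_n)\,\sigma_n\cdot\nabla\theta\circ dB^n=-A\theta\,dt+dF. \tag{1}$$

The $B^n$ are independent Brownian motions. The $\sigma_n$ are orthogonal, divergence-free sine and cosine waves with wavevectors $\pm k_n$, such that

$$\sum_n\sigma_n(x)\otimes\sigma_n(y)=\sum_{k\ne0}\frac{c_k}{|k|^{d+\zeta}}\Big(I-\frac{k\otimes k}{|k|^2}\Big)e^{ik\cdot(x-y)}. \tag{2}$$

Here $0<\zeta<2$, and $c_k=c_{-k}>0$ tends to a limit $D>0$ as $|k|\to\infty$. We put $\gamma=2-\zeta$. The source $F$ is an independent homogeneous Wiener process. Its spectrum $f_k$ decreases rapidly, vanishes at $k=0$ and is not identically zero.

The dissipation range is described by a length $0<\eta\le1$ and two fixed even functions. The viscous cutoff $g$ satisfies $0\le g\le1$ and $1-g(\xi)\le C|\xi|^2$. The operator $A$ has symbol $a(k)=\eta^{-\gamma}\alpha(\eta k)$. We assume that $\alpha$ is smooth, zero at the origin and positive elsewhere, and that for some $p\geq1$

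$$|\nabla^j\alpha(\xi)|\le C_j(1+|\xi|)^{2p-j}\quad(j\ge0),\qquad \alpha(\xi)\ge c|\xi|^{2p}\quad(|\xi|\ge1). \tag{3}$$

This includes $A=\kappa_p(-\triangle)^p$ for every integer $p\ge1$, with $\kappa_p=\eta^{2p-\gamma}$. The choice $g=1$ corresponds to zero Prandtl number. By $\eta=0$ we mean the ideal model, with $g=1$ and $A=0$. Let $\theta^\eta$ and $\theta^0$ be the mean-zero steady states, constructed below, driven by the same $B^n$ and $F$.

Anomalous scaling in this model was derived perturbatively from zero modes of the many-body operators [6]. That derivation takes the limit $\eta\to0$ to be harmless. Eyink and Xin [7] proved, in a domain with Dirichlet walls, that the correlation functions have an $L^2$ limit which is the same for diffusion and hyperdiffusion. They left the periodic box open. Hakulinen [8] bounded the ideal correlation functions pointwise, and Le Jan and Raimond [9] constructed the ideal dynamics. Anomalous dissipation and regularization are now well understood at the level of second moments, through the work of Rowan [10], Galeati, Grotto and Maurelli [11], Drivas, Galeati and Pappalettera [12], and Luo and Tang [13]. Regularity in higher moments is obtained in [12] by interpolation with the maximum principle, and Bagnara and Pappalettera [14] show that it is sharp for the initial-value problem.

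These results leave two difficulties. A structure function of order $q>2$ involves coinciding points, which $L^2$ convergence of correlation functions does not detect, and hyperdiffusion has no maximum principle to fill this gap. Moreover, even for ordinary diffusion, convergence at a fixed separation says nothing about separations that are a large multiple of $\eta$. To our knowledge, the following result is the first to overcome these difficulties. Write $\langle X\rangle_q=(E|X|^q)^{1/q}$ and $\Delta_r\theta=\theta(r)-\theta(0)$.

**Theorem.** *Let $q\ge2$ be real and let $\beta=\zeta\gamma/(16q)$. There is a constant $C$ such that, for all $0<\eta\le1$ and all $r$ in the torus with $|r|\ge\eta$,*

$$\langle\Delta_r\theta^\eta-\Delta_r\theta^0\rangle_q\le C\,(\eta/|r|)^\beta\,\langle\Delta_r\theta^0\rangle_q . \tag{4}$$

*Consequently the structure functions $S_q^\eta(r)=E|\Delta_r\theta^\eta|^q$ satisfy*

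$$\left|\frac{S^\eta_q(r)}{S^0_q(r)}-1\right|\le C\Big(\frac{\eta}{|r|}\Big)^\beta. \tag{5}$$

*Furthermore, for each integer $N\geq 2$,*

$$\sup_{x_1,\dots,x_N}\Big|E\prod_{i=1}^N\theta^\eta(x_i)-E\prod_{i=1}^N\theta^0(x_i)\Big|\le C_N\,\eta^{\zeta\gamma/(16N)}. \tag{6}$$

The idea is to follow the dipole $\delta_r-\delta_0$ backward in time while it spreads over larger and larger scales. At scale $\ell$, dissipation changes it by a relative amount $(\eta/\ell)^\beta$, and these errors are summable over scales. Inheriting estimates from a limiting equation in this way goes back to Avellaneda and Lin [15]. The danger is that an error might decay more slowly than the dipole itself and eventually dominate it. The main step, Eq. (26) below, excludes this by showing that all localized mean-zero probes of a given size have comparable $q$th moments.

Throughout, $\lesssim$ hides constants that depend on $q$ and on the fixed data of the model, but not on $\eta$ or any other length. The spatial pairing is $(\cdot,\cdot)$.

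We begin with second moments, which obey Kraichnan's closed spectral equation [5,10,13]. Let $k_t$ be the Markov chain on $\mathbb Z^d$ with jump rates

$$J(k,j)=c_{j-k}\frac{|k\wedge j|^2}{|j-k|^{d+\zeta+2}}\lesssim\frac{\min(|k|,|j|)^2}{|j-k|^{d+\zeta}}. \tag{7}$$

These rates are symmetric, and $J(k,k+z)$ is even in $z$. The origin is isolated and all other sites communicate. Denote the generator by $\mathcal L$, the law and expectation by $\mathsf P_k$ and $\mathsf E_k$, the exit time from $\{|k|\le R\}$ by $T_R$, and the explosion time by $T=\lim T_R$. For $t<T$ put

$$M_t=\prod_{\text{jumps }z\text{ up to }t}g(\eta z)\;\exp\int_0^t\Big[\tfrac12\sum_zJ(k_s,k_s+z)\big(1-g(\eta z)^2\big)-a(k_s)\Big]ds, \tag{8}$$

with $M=1$ in the ideal model. Let $K_t^\eta$ be the solution operator of (1) without source. If each of $K,K'$ is either $K^\eta$ or $K^0$, with corresponding weights $M,M'$, then for bounded $u$

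$$E\sum_ku(k)\,\widehat{K_t\mu}(k)\,\overline{\widehat{K'_t\mu}(k)}=\sum_k|\hat\mu(k)|^2\,\mathsf E_k\big[u(k_t)M_tM_t';\,t<T\big]. \tag{9}$$

To prove (9), and to construct the operators, project the Itô form of (1) onto $|k|\le R$, keeping the full Itô correction. The projected dynamics contracts $L^2$ in every realization. By homogeneity, the covariances $e_k$ on the left of (9) satisfy

$$\dot e_k=\sum_jJ(k,j)\big[gg'e_j-\tfrac12(g^2+g'^2)e_k\big]-(a+a')(k)\,e_k,$$

with $g,g'$ evaluated at $\eta(j-k)$. The Feynman–Kac formula gives (9) with $T_R$ in place of $T$. For two different truncations it gives the same formula with the smaller radius.

The weight $M_t^2$ turns the chain into one with rates $Jg^2$, killed at rate $2a$. In particular $\mathsf E_k[M_t^2;t<T]\le1$. The truncated solutions are therefore Cauchy in mean square, and their limit defines $K_t^\eta$ and satisfies (9).

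For $\eta>0$ this limit is the usual variational solution, to which Itô's formula for quadratic functionals applies [16]. By (9), $K_t^0\mu$ is the mean-square limit of the solutions with ordinary diffusion. Thus $K^0_t$ preserves positivity and contracts $L^1$, as in [9]. All the operators preserve the spatial mean and contract $L^2$.

The chain explodes quickly from high wavenumbers. With $b=d+\gamma/2$, we claim that

$$\mathcal L|k|^{-b}\le-c|k|^{\gamma-b}\qquad\text{for large }|k|. \tag{10}$$

Put $e=k/|k|$ and $J_0(y)=|e\wedge y|^2|y-e|^{-d-\zeta-2}$. After opposite jumps are paired, $|k|^{b-\gamma}\mathcal L|k|^{-b}$ is a Riemann sum, with weights $c_{|k|z}$, for

$$\tfrac12J_0(e+z)\big(|e+z|^{-b}+|e-z|^{-b}-2\big).$$

This function is $O(|z|^{2-d-\zeta})$ at $0$, $O(|z\pm e|^{2-b})$ at $\mp e$, and $O(|z|^{-d-\zeta})$ at infinity. These bounds are integrable, and the three singular points are lattice points absent from the sum. Hence the sum converges, uniformly in $e$, to $D$ times the principal value of $\int J_0(y)(|y|^{-b}-1)\,dy$.

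The inversion $y\mapsto y/|y|^2$, a Zakharov transformation [17], multiplies $J_0\,dy$ by $|y|^{-d-\gamma}$. The principal value may be taken by removing the invariant set $|y-e|^2<\epsilon^2|y|$, since this differs from removing a ball by $O(\epsilon^\gamma)$. It therefore equals

$$\int_{|y|<1}J_0(y)\,(|y|^{-b}-1)\,(1-|y|^{b-d-\gamma})\,dy<0.$$

This proves (10), which is a lattice counterpart of the sign found in [11].

For large $\Lambda$ and $t\le1$, the function $(\Lambda/(t^{1/\gamma}|k|))^b$ is, by (10), a supersolution of $\partial_t-\mathcal L$ wherever it is less than one. Comparison on the finite set $0<|k|\le R$ shows that it bounds $\mathsf P_k(T_R>t)$. Every nonzero site can jump to arbitrarily distant sites, so also $\sup_{k\ne0}\mathsf P_k(T>2)<1$. The Markov property now gives

$$\mathsf P_k(T>t)\lesssim e^{-ct}(1+t^{1/\gamma}|k|)^{-d-\gamma/2},\qquad \mathsf E_kT\lesssim|k|^{-\gamma}\qquad(k\ne0). \tag{11}$$

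A similar bound holds for the lifetime $T^\eta$ of the killed chain, whose generator we write as $\mathcal L^\eta-2a$. By (7),

$$\sum_zJ(k,k+z)(1-g(\eta z))\lesssim\eta^\zeta|k|^2.$$

Since $\mathcal L\,\mathsf E_kT=-1$, the function $V(k)=\mathsf E_kT+C'\eta^\gamma$ satisfies

$$(\mathcal L^\eta-2a)V\le-1+C|\eta k|^\zeta-2C'\alpha(\eta k)\le-\tfrac12$$

when $C'$ is large. Dynkin's formula and the Markov property yield

$$\mathsf E_kT^\eta\lesssim|k|^{-\gamma}+\eta^\gamma,\qquad \mathsf P_k(T^\eta>t)\lesssim e^{-ct}\qquad(k\neq0). \tag{12}$$

We can now compare the two dynamics in mean square. Let $1\le R\le1/\eta$ and $x=t\eta^\zeta R^2$. If $x\le1$, then on $\{t<T_R\}$ the weight $M_t$ is bounded and $|1-M_t|\lesssim x+\sum_{\rm jumps}(1-g)$. Hence $\mathsf E_k[(1-M_t)^2;t<T_R]\lesssim x$. This is also true for $x>1$, because $(1-M)^2\le1+M^2$. After $T_R$ we use the last inequality together with the mean lifetimes in (11) and (12). By (9),

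$$\int_0^tE\|(K^\eta_s-K^0_s)\mu\|_{L^2}^2\,ds\lesssim\big(R^{-\gamma}+t^2\eta^\zeta R^2\big)\|\mu\|_{L^2}^2 . \tag{13}$$

The steady state is $\theta^\eta_t=\int_{-\infty}^tK^\eta_{s,t}\,dF_s$, where $K^\eta_{s,t}$ propagates from time $s$ to time $t$. By (11) and (12) the integral converges for every $\eta\ge0$ and attracts all mean-zero data. It solves (1) weakly. Being homogeneous with finite variance, it has point values $\theta^\eta(x)$, defined as mean-square limits of local averages.

In Stratonovich form the truncated equation has a symmetric drift and antisymmetric noise matrices. Time reversal therefore shows that $((K^\eta_{-t,0})^*)_{t\geq0}$ has the law of $(K_t^\eta)_{t\ge0}$, jointly in $\eta$. Given the velocity, the steady states are jointly Gaussian. For a process $\nu_t$ define

$$|\nu|_F^2=\sum_kf_k|\hat\nu(k)|^2,\qquad \Phi(\nu)=C_q\Big\langle\Big(\int_0^\infty|\nu_t|_F^2\,dt\Big)^{1/2}\Big\rangle_q,$$

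where $C_q$ is the $L^q$ norm of a standard Gaussian variable. Then

$$\langle(\theta^\eta,\mu)\rangle_q=\Phi(K^\eta\mu),\qquad \mathcal E(\mu):=\langle(\theta^\eta-\theta^0,\mu)\rangle_q=\Phi(K^\eta\mu-K^0\mu). \tag{14}$$

The ideal state will enter through the two quantities

$$\mathcal N(\mu)=\langle(\theta^0,\mu)\rangle_q,\qquad\omega(\ell)=\sup_{|r|\le\ell}\langle\Delta_r\theta^0\rangle_q .$$

They are finite. Indeed, for a smooth probability density $\mu$ we have $|K_t^0\mu|_F\lesssim1$, while (11) gives $E|K^0_t\mu|_F^2\lesssim e^{-ct}$ for $t\ge1$. Thus $\langle\theta^0(x)\rangle_q<\infty$. Irreducibility of the chain makes the spectrum of $\theta^0$ positive at every $k\ne0$, so $S_2^0(r)$ is continuous and positive for $r\ne0$.

The seminorm $\mathcal N$ is translation invariant. The triangle inequality gives $\omega(n\ell)\le n\omega(\ell)$ for positive integers $n$, and hence $\omega(\ell)\gtrsim\ell$ for $\ell\le1$. Discarding the initial part of the time integral in $\Phi$, and using independence of the noise increments, we also obtain

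$$\langle\mathcal N(K^0_t\mu)\rangle_q\le\mathcal N(\mu). \tag{15}$$

At the scale of the box, (13) already suffices. Let $\mu$ have mean zero and $\|\mu\|_{L^2}=1$, and call the integrand in (13) $I(s)$. We have $I(s)\lesssim e^{-cs}$. Taking $R=\eta^{-\zeta/4}$ and $t=\eta^{-\zeta/8}$ gives $\int_0^\infty I\lesssim\eta^{\zeta\gamma/8}$. Since both dynamics are contractions,

$$\mathcal E(\mu)^2\lesssim\int I^{2/q}\le\Big(\int I\Big)^{1/q}\Big(\int I^{1/(q-1)}\Big)^{1-1/q}.$$

Therefore, for all mean-zero $\mu$,

$$\mathcal E(\mu)\lesssim\eta^\beta\|\mu\|_{L^2}. \tag{16}$$

At smaller scales we must also keep track of localization. For $0<\ell\le1$ and integers $n\ge0$, put

$$w_\ell(y)=1+\ell^{-2}\sum_{i=1}^d|e^{\mathrm iy_i}-1|^2,\qquad\|\mu\|_{\ell,n}^2=\ell^d\int w_\ell^n\mu^2. \tag{17}$$

The weight is comparable to $1+|y|^2/\ell^2$. Fix $m=d+4$ and abbreviate $\|\mu\|_\ell=\|\mu\|_{\ell,m}$. By Cauchy–Schwarz, $\int w_\ell^{1/2}|\mu|\lesssim\|\mu\|_\ell$. For mean-zero $\mu$ it follows that

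$$\mathcal N(\mu)\le\int\omega(|y|)|\mu(y)|\,dy\lesssim\omega(\ell)\|\mu\|_\ell,\quad|\hat\mu(k)|\lesssim\min(1,\ell|k|)\|\mu\|_\ell,\quad|\mu|_F\lesssim\ell\|\mu\|_\ell. \tag{18}$$

Sweeping by large eddies is removed by a quasi-Lagrangian frame, as in Belinicher and L'vov [18]. Let $dx_t=\sum_{|k_n|\le1/\ell}\sigma_n(x_t)\,dB^n$. Its Itô and Stratonovich forms agree, since $\sigma_n\cdot\nabla\sigma_n=0$. A tilde will denote a field seen from $x_t$, as in $\tilde\theta_t=\theta_t(x_t+\cdot)$. By Lévy's characterization, the shifted noises $\tilde B^n,\tilde F$ have the original law. Itô's formula gives, for smooth $\varphi$,

$$d(\tilde\theta,\varphi)=\big(\tilde\theta,\tfrac12Q:\nabla^2\varphi-A\varphi\big)dt+\sum_n(\tilde\theta,u_n\cdot\nabla\varphi)\,d\tilde B^n+(d\tilde F,\varphi), \tag{19}$$

where $u_n(y)=g(\eta k_n)\sigma_n(y)-1_{|k_n|\le1/\ell}\,\sigma_n(0)$ and $Q=\sum_n u_n\otimes u_n$. Both $u_n$ and $Q$ are divergence-free. For $\eta\le\ell$,

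$$\operatorname{tr}Q(y)\lesssim\sum_{|k|>1/\ell}|k|^{-d-\zeta}+\sum_{0<|k|\le1/\ell}|k|^{2-d-\zeta}(|y|^2+\eta^2)\lesssim\ell^\zeta w_\ell(y).$$

With $x_0=0$, write $\tilde K^\eta_t\mu=(K_t^\eta\mu)(x_t+\cdot)$. *For every $n$ and every finite $q'$,*

$$\big\langle\|\tilde K_t^\eta\mu\|_{\ell,n}\big\rangle_{q'}\le C_{n,q'}\|\mu\|_{\ell,n},\qquad0\le\eta\le\ell\le1,\quad t\le2\ell^\gamma. \tag{20}$$

The property of $A$ which replaces the maximum principle here is the weighted Gårding inequality

$$(w_\ell^n\mu,A\mu)\ge-C\ell^{-\gamma}(w_\ell^n\mu,\mu). \tag{21}$$

To check it, set $z_i=(e^{\mathrm iy_i}-1)/\ell$ and expand $w_\ell^n=\sum_{|I|\le n}C_I|z^I|^2$ over multi-indices, with $C_I>0$. Multiplication by $z_i$ is a difference operator in $k$. By the discrete Leibniz rule and (3), $\widehat{z^IA\mu}(k)-a(k)\widehat{z^I\mu}(k)$ is a combination of the $\widehat{z^{I'}\mu}(k)$, $I'\le I$, with coefficients bounded by a constant times

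$$\eta^{-\gamma}\Big[\frac\eta\ell|\nabla\alpha(\eta k)|+\frac{\eta^2}{\ell^2}(1+\eta|k|)^{2p-2}\Big].$$

Taylor's formula and $\alpha\ge0$ give Glaeser's inequality $|\nabla\alpha(\xi)|^2\lesssim\alpha(\xi)(1+|\xi|)^{2p-2}$. Also $(1+|\xi|)^{2p-2}\le\epsilon\alpha(\xi)+C_\epsilon$ for any $\epsilon>0$. The coefficients are thus at most $\epsilon a(k)+C_\epsilon\ell^{-\gamma}$. For small $\epsilon$ the first part is absorbed by the nonnegative terms $C_I\sum_ka|\widehat{z^I\mu}|^2$, which proves (21).

Now let $\eta>0$, $\mu_t=\tilde K^\eta_t\mu$ and $Y=(\mu_t^2,w_\ell^n)$. The square $\mu_t^2$ obeys (19) without source, with the dissipative term replaced by $-2(\varphi\mu_t,A\mu_t)$. We have $|\nabla^jw_\ell^n|\lesssim\ell^{-j}w_\ell^{n-j/2}$ for $j=1,2$. With (21) and the bound on $Q$, the drift of $Y$ is at most $C\ell^{-\gamma}Y$. By Cauchy–Schwarz, its quadratic variation grows at rate at most $C\ell^{-\gamma}Y^2$. Gronwall's lemma for the powers of $Y$ gives (20). The case $\eta=0$ follows from ordinary diffusion by Fatou's lemma.

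The comparison (13) can be transferred to these norms. Take $R=\ell^{-1}(\ell/\eta)^{\zeta/4}$ and average over $t\in[0,2\ell^\gamma]$. In this averaged mean-square sense, $\tilde K^\eta-\tilde K^0$ has norm $\lesssim(\eta/\ell)^{\zeta\gamma/8}$ for the weight $1$. By (20) it has norm $\lesssim1$ for the weight $w_\ell^{2m}$. The Stein–Weiss theorem [19] states that an operator between weighted $L^2$ spaces has, for the geometric means of the weights, at most the geometric mean of the two norms. We apply it and then use Hölder's inequality between the moments of orders $2$ and $2q$, which divides the exponent by $q-1$. The result is

$$\Big(\frac1{2\ell^\gamma}\int_0^{2\ell^\gamma}E\|(\tilde K_t^\eta-\tilde K^0_t)\mu\|_\ell^q\,dt\Big)^{1/q}\lesssim(\eta/\ell)^\beta\|\mu\|_\ell,\qquad\eta\le\ell\le1. \tag{22}$$

We next divide the evolution into steps. Given an initial scale $\rho$ and a large integer $\lambda$, let $\ell_j=\lambda^j\rho$ for as long as $\ell_j\le1$. Step $j$ has a duration $\tau_j$, chosen uniformly in $[\ell_j^\gamma,2\ell_j^\gamma]$ and independently of everything else. This lets us apply time-averaged estimates at the end of a step.

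Let $U_j^\eta$ be the propagator of step $j$, in the frame of scale $\ell_j$ started at the previous center. The pairs $(U_j^\eta,U_j^0)$ are independent for different $j$. The product $U_j^\eta\cdots U_1^\eta\mu$ is a translate of $K^\eta_{t_j}\mu$, where $t_j=\tau_1+\dots+\tau_j$, and the translation does not depend on $\eta$. Every estimate for a single step may be applied conditionally on the earlier steps.

Let $\chi_\rho$ be a standard smooth mollifier supported in $|y|\le\rho$, and define a weak norm by $[\nu]_\ell=\ell^d\sup|\chi_{\varepsilon\ell}*\nu|$. *One can fix $\lambda$ and $\varepsilon\le1/8$ so that*

$$\big\langle\|U^0_j\mu\|_{\ell_j}\big\rangle_q\le\frac1{2\lambda}\|\mu\|_{\ell_{j-1}}+C\big\langle[U_j^0\mu]_{\ell_j}\big\rangle_q . \tag{23}$$

This is an inequality of Lasota–Yorke type [20]. To prove it, write $\ell=\ell_j$ and $\nu=U^0_j\mu$, and take $\|\mu\|_{\ell/\lambda}=1$. Split $\mu=\mu'+\mu''$ into its parts inside and outside $|y|\le\ell$. Then $\|\mu'\|_{\ell,m+1}\lesssim\lambda^{d/2}$ and $\|\mu''\|_\ell\lesssim\lambda^{d/2-m}$. For $H\ge1$, (20) gives

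$$\big\langle\|\nu1_{|y|>H\ell}\|_\ell\big\rangle_q\lesssim\lambda^{d/2-m}+\lambda^{d/2}/H.$$

Inside the ball,

$$\|\nu1_{|y|\le H\ell}\|_\ell\lesssim H^m\ell^{d/2}\|\nu-\chi_{\varepsilon\ell}*\nu\|_{L^2}+H^{m+d/2}[\nu]_\ell.$$

By (11), $\mathsf P_k(T_R\le\tau_j<T)\lesssim(R\ell)^{-\gamma}$. With $R=\varepsilon^{-1/2}/\ell$, (9) gives $E\|\nu-\chi_{\varepsilon\ell}*\nu\|_{L^2}^2\lesssim\varepsilon^{\gamma/2}\|\mu\|_{L^2}^2$. This norm never exceeds $2\|\mu\|_{L^2}$. The first term in the last display therefore has $L^q$ norm $\lesssim H^m\lambda^{d/2}\varepsilon^{\gamma/(2q)}$. Choosing $\lambda$, then $H$, then $\varepsilon$ proves (23).

A first consequence is that $\omega$ decays at least as a small power. Let $\mu$ have mean zero and $\|\mu\|_\rho\le1$, and put $\mu_j=U_j^0\cdots U^0_1\mu$. Contraction in $L^1$ gives $[\mu_j]_{\ell_j}\lesssim1$, and also $[\mu_j]_{\ell_j}\lesssim\ell_j^{d/2}\|\mu_j\|_{L^2}$. Hence, by (9), (11) and (18),

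$$E[\mu_j]_{\ell_j}^q\lesssim\ell_j^d\sum_{k\ne0}(\rho|k|)^{\gamma/4}(1+\ell_j|k|)^{-d-\gamma/2}\lesssim(\rho/\ell_j)^{\gamma/4}.$$

Iterating (23) yields $\langle\|\mu_j\|_{\ell_j}\rangle_q\lesssim(\rho/\ell_j)^h$, where $h=\gamma/(4q)>\beta$.

Given $\ell\in[\rho,1]$, stop at the last $\ell_j\le\ell$. By (18) and (20), step $i$ contributes $\lesssim\ell_i^{1+\gamma/2}(\rho/\ell_i)^h$ to $\Phi(K^0\mu)$. The times after $t_j$ contribute $\langle\mathcal N(\mu_j)\rangle_q$. Since $\ell\lesssim\omega(\ell)$, we conclude that $\mathcal N(\mu)\lesssim(\rho/\ell)^h\omega(\ell)$.

To pass to point values, call $\mu$ an *atom of size $\rho$* if it has mean zero, is supported in $|y|\le2\rho$, and satisfies $|\mu|\lesssim\rho^{-d}$. For $|r|\le\rho\leq1$,

$$\delta_r-\delta_0=\big[\chi_\rho(\cdot-r)-\chi_\rho\big]+\sum_{i\ge0}\big[\nu_i(\cdot-r)-\nu_i\big],\qquad\nu_i=\chi_{\rho_i/2}-\chi_{\rho_i},\quad\rho_i=2^{-i}\rho. \tag{24}$$

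The first bracket is an atom of size $\rho$, and $\nu_i$ is an atom of size $\rho_i$. Paired with a steady state, the series converges in mean square, so Fatou's lemma allows us to sum $L^q$ bounds. We obtain

$$\omega(\rho)\lesssim(\rho/\ell)^h\,\omega(\ell),\qquad\rho\le\ell\le1. \tag{25}$$

We come to the main step. *For each $\vartheta>0$ there are $c_\vartheta,\ell_\vartheta>0$ such that, for mean-zero $\mu$ and $\ell\le\ell_\vartheta$,*

$$[\mu]_\ell\ge\vartheta\|\mu\|_\ell\quad\Longrightarrow\quad\mathcal N(\mu)\ge c_\vartheta\,\omega(\ell)\,\|\mu\|_\ell . \tag{26}$$

We shall show that a small eddy acting on such a probe creates a dipole of full strength. Stationarity then forces the probe to have had full strength already.

First we find a strong dipole at every small scale $\rho$. By (25), there is a fixed $\Lambda$ with $\omega(\Lambda\rho)\ge3\omega(\rho)$ whenever $\Lambda\rho\le1$. Mollifying $\theta^0$ gives $\omega(\Lambda\rho)\le2\omega(\rho)+\Lambda\rho\sum_i\mathcal N(\partial_i\chi_\rho)$. So for some coordinate $i$, depending on $\rho$,

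$$\mathcal N(\partial_i\chi_\rho)\gtrsim\omega(\rho)/\rho. \tag{27}$$

For the rest of the proof of (26), constants may depend on $\vartheta$. Take $\|\mu\|_\ell=1$ and $\varphi=\chi_{\varepsilon\ell}*\mu$. Then $\mathcal N(\varphi)\le\mathcal N(\mu)$, and Cauchy–Schwarz gives

$$|\nabla^j\varphi|\lesssim\ell^{-d-j}w_\ell^{-m/2}\qquad\text{for each }j\ge0. \tag{28}$$

Changing sign if necessary, we have $\max\varphi\ge\vartheta\ell^{-d}$. Choose $H$ so that $|\varphi|\le\vartheta\ell^{-d}/4$ for $|y|\ge H\ell$, and take $\ell_\vartheta$ so small that this ball embeds in the torus. Put $G=\vartheta\ell^{-d-1}/(4H)$. For any coordinate $i'$, the function $\varphi(y)-Gy_{i'}$ attains its maximum over the ball at an interior point $y_*$. At that point $\nabla\varphi(y_*)=Ge_{i'}$.

For a scale $\rho\ll\ell$, take $i$ from (27), take $i'\ne i$, and define the divergence-free field

$$v=(e_{i'}\partial_i-e_i\partial_{i'})\chi_\rho(\cdot-y_*).$$

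Then $v\cdot\nabla\varphi$ equals $G\,\partial_i\chi_\rho(\cdot-y_*)$ plus a remainder. The remainder has mean zero, is supported within distance $\rho$ of $y_*$, and has $L^1$ norm $\lesssim\ell^{-d-2}$. Thus

$$\mathcal N(v\cdot\nabla\varphi)\ge\ell^{-d-2}\,\omega(\rho)\,(c\ell/\rho-C).$$

Fix the ratio $\rho/\ell$ so small that the last factor exceeds one, and expand $v=\sum b_n\sigma_n$. By (2), $\sum b_n^2\lesssim\sum_k|k|^{d+\zeta}|\hat v(k)|^2\lesssim\ell^{-2d-2-\zeta}$. After multiplying $v$ by a small constant times $\ell^{d+1+\zeta/2}$, we have

$$\sum b_n^2\le1,\qquad|\nabla^jv|\lesssim\ell^{\zeta/2-j},\qquad\ell^{\gamma/2}\mathcal N(v\cdot\nabla\varphi)\gtrsim\omega(\ell). \tag{29}$$

In the ideal model $\sum b_nu_n=v-\bar v$, where the constant vector $\bar v=\sum_{|k|\le1/\ell}\hat v(k)$ obeys $|\bar v|\lesssim\ell^{-d}\|v\|_{L^1}\lesssim\ell^{\zeta/2}$. The function $\varphi_1=\ell^{\gamma/2}(v-\bar v)\cdot\nabla\varphi$ therefore has mean zero and also satisfies (28).

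Now apply (19) to the ideal steady state, with $x_0$ uniformly distributed and independent of the noises. The map $x_0\mapsto x_t$ preserves volume, so $x_t$ is again uniform and independent of the noises. Consequently $\tilde\theta_t$ has the law of $\theta^0$ at every time.

The test functions $Q:\nabla^2\varphi$ and $u_n\cdot\nabla\varphi$ have mean zero, so we may subtract $\tilde\theta_t(0)$ from $\tilde\theta_t$ in those pairings. Minkowski's inequality, (28) and $m>d+3$ give

$$\langle(\tilde\theta,Q:\nabla^2\varphi)\rangle_q\lesssim\ell^{-\gamma}\omega(\ell),\qquad\Big\langle\Big(\sum_n(\tilde\theta,u_n\cdot\nabla\varphi)^2\Big)^{1/2}\Big\rangle_q\lesssim\ell^{-\gamma/2}\omega(\ell).$$

For the source we have $|\varphi|_F\lesssim\ell\lesssim\omega(\ell)$. The same bounds hold for $\varphi_1$, and the Burkholder–Davis–Gundy inequality yields

$$\langle(\tilde\theta_t-\tilde\theta_0,\varphi_1)\rangle_q\lesssim(t/\ell^\gamma)^{1/2}\omega(\ell),\qquad t\le\ell^\gamma. \tag{30}$$

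Let $Z_t=\sum b_n\tilde B^n_t$, and let $E_0$ denote expectation given the history up to time zero. By (19),

$$E_0\big[Z_t(\tilde\theta_t-\tilde\theta_0,\varphi)\big]=\ell^{-\gamma/2}\int_0^tE_0(\tilde\theta_{t'},\varphi_1)\,dt'+\tfrac12\int_0^tE_0\big[Z_t(\tilde\theta_{t'},Q:\nabla^2\varphi)\big]dt'.$$

Take $L^q$ norms, using conditional Cauchy–Schwarz, $E_0Z_t^2\le t$, $q\geq2$ and (30). This gives

$$t\ell^{-\gamma/2}\mathcal N(\varphi_1)\le2t^{1/2}\mathcal N(\varphi)+Ct^{3/2}\ell^{-\gamma}\omega(\ell).$$

With $t=s^2\ell^\gamma$ and $0<s\le1$, it reads $\mathcal N(\varphi_1)\le2\mathcal N(\varphi)/s+Cs\,\omega(\ell)$. Taylor's formula with step $s\ell$ and translation invariance give the same bound for each $\ell\,\mathcal N(\partial_i\varphi)$, which controls the term containing $\bar v$. From (29),

$$\omega(\ell)\lesssim\mathcal N(\varphi)/s+s\,\omega(\ell).$$

A small fixed $s$ completes the proof of (26).

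Two conclusions follow. First, apply (26) to $\chi_{|r|/4}*(\delta_r-\delta_0)$ with $\ell=|r|$. Mollification does not increase $\mathcal N$, and $S^0_2$ is bounded below away from $r=0$. Hence

$$\langle\Delta_r\theta^0\rangle_q\gtrsim\omega(|r|)\qquad\text{for all }r. \tag{31}$$

Second, *for every initial scale $\rho$ and every mean-zero $\mu$,*

$$\omega(\ell_j)\,\big\langle\|U_j^0\cdots U_1^0\mu\|_{\ell_j}\big\rangle_q\lesssim\omega(\rho)\|\mu\|_\rho . \tag{32}$$

Indeed, (26) implies $[\nu]_\ell\le\vartheta\|\nu\|_\ell+C_\vartheta\,\mathcal N(\nu)/\omega(\ell)$ for mean-zero $\nu$. Insert this in (23), with $C\vartheta=1/4$, and call the left side of (32) $y_j$. By (15) and $\omega(\ell_j)\le\lambda\omega(\ell_{j-1})$,

$$y_j\le\tfrac23y_{j-1}+C\mathcal N(\mu)\qquad\text{while }\ell_j\le\ell_\vartheta.$$

The number of remaining steps is bounded, and (20) gives $y_j\lesssim y_{j-1}$ for them. Together with (18), this proves (32).

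The dissipation can now be restored. Let $\eta\le\rho\le1$, let $\mu$ have mean zero, and put $\mu_j^\eta=U_j^\eta\cdots U_1^\eta\mu$. We have

$$\mu_j^\eta=U_j^0\cdots U^0_1\mu+\sum_{i=1}^jU_j^0\cdots U^0_{i+1}(U_i^\eta-U_i^0)\mu^\eta_{i-1}.$$

Set $y_j^\eta=\omega(\ell_j)\langle\|\mu_j^\eta\|_{\ell_j}\rangle_q$. By (22), and by (32) started from each scale $\ell_i$,

$$y^\eta_j\lesssim y^\eta_0+\sum_{i\le j}(\eta/\ell_i)^\beta y^\eta_{i-1}.$$

The coefficients have a bounded sum, so the discrete Gronwall inequality gives $y_j^\eta\lesssim\omega(\rho)\|\mu\|_\rho$.

Let $\nu^{(j)}$ be the process which evolves $\mu$ by $K^\eta$ until $t_j$ and by $K^0$ afterwards. The difference $\nu^{(j)}-\nu^{(j-1)}$ vanishes before $t_{j-1}$. During step $j$ it is controlled by (22) and the last bound in (18). After $t_j$ it is, up to translation, the ideal evolution of $(U^\eta_j-U_j^0)\mu^\eta_{j-1}$, which is controlled by (22) and the first bound in (18). Therefore

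$$\Phi(\nu^{(j)}-\nu^{(j-1)})\lesssim\big(\ell_j^{1+\gamma/2}+\omega(\ell_j)\big)\Big(\frac\eta{\ell_j}\Big)^\beta\big\langle\|\mu^\eta_{j-1}\|_{\ell_{j-1}}\big\rangle_q\lesssim\Big(\frac\eta{\ell_j}\Big)^\beta\omega(\rho)\|\mu\|_\rho.$$

At the last index $j$ we have $\ell_j>1/\lambda$, and (16) gives

$$\Phi(K^\eta\mu-\nu^{(j)})=\langle\mathcal E(\mu^\eta_j)\rangle_q\lesssim\eta^\beta\omega(\rho)\|\mu\|_\rho.$$

Since $\nu^{(0)}=K^0\mu$, summation yields

$$\mathcal E(\mu)\lesssim(\eta/\rho)^\beta\,\omega(\rho)\,\|\mu\|_\rho,\qquad\eta\le\rho\le1. \tag{33}$$

It remains to treat scales below $\eta$, where the dissipation itself provides smoothing. *For an atom $\mu$ of size $\rho\le\eta$,*

$$\langle(\theta^\eta,\mu)\rangle_q\lesssim(\rho/\eta)^{1/8}\,\omega(\eta). \tag{34}$$

For $0\le t\le\eta^\gamma$ define

$$\psi_t(k)=(1+\eta^2|k|^2)^{-(d+1)(1-t/\eta^\gamma)/2},$$

and let $\Psi_t$ be the operator with symbol $\psi_t^{1/2}$. Put $\mu_t=K_t^\eta\mu$ and $Y=\|\Psi_t\mu_t\|_{L^2}^2$. The drift of $Y$ is $\sum_k|\hat\mu_t(k)|^2(\partial_t+\mathcal L^\eta-2a)\psi_t(k)$.

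Because $\sigma_n\cdot\nabla$ is antisymmetric, the martingale coefficients of $Y$ involve only its commutator with $\Psi_t^2$. The rate of quadratic variation is thus at most a constant times

$$\sum_z\Big(\sum_kJ(k,k+z)^{1/2}|\psi_t(k+z)-\psi_t(k)|\,|\hat\mu_t(k)\hat\mu_t(k+z)|\Big)^2\lesssim Y\sum_k\Gamma(k)|\hat\mu_t(k)|^2,$$

where

$$\Gamma(k)=\sum_jJ(k,j)\frac{(\psi_t(j)-\psi_t(k))^2}{\psi_t(j)+\psi_t(k)}.$$

Here we used Cauchy–Schwarz, assigning to $Y$ whichever of the two modes has the larger $\psi_t$.

With $R=|k|+1/\eta$, both $|\mathcal L^\eta\psi_t(k)|$ and $\Gamma(k)$ are $\lesssim R^\gamma\psi_t(k)$. For jumps $|j-k|\le R/2$, this follows from Taylor's formula, evenness in the jump and (7). Longer jumps have total rate $\lesssim R^\gamma$, which suffices when $|j|>R$, since then $\psi_t(j)\le\psi_t(k)$. For longer jumps to $0<|j|\le R$, use $J\lesssim|j|^2R^{-d-\zeta}$ and $\psi_t(j)\lesssim(R/|j|)^{d+1}\psi_t(k)$, and sum over $j$.

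For each integer $n\geq1$, the drift of $Y^n$ is therefore at most

$$n\eta^{-\gamma}Y^{n-1}\sum_k\psi_t(k)|\hat\mu_t(k)|^2\big[C_n(1+\eta|k|)^\gamma-2\alpha(\eta k)\big]\lesssim\eta^{-\gamma}Y^n,$$

because $2p>\gamma$. The logarithm arising from $\partial_t\psi_t$ has been included in the first term of the bracket. Initially,

$$\eta^dY\lesssim\eta^d\sum_k(\rho|k|)^{1/2}(1+\eta|k|)^{-d-1}\lesssim(\rho/\eta)^{1/2}.$$

In the frame of scale $\eta$, Gronwall's lemma thus gives $\langle\|\Psi_t\tilde\mu_t\|_{\eta,0}\rangle_q\lesssim(\rho/\eta)^{1/4}$.

On the other hand, $\Psi_t$ is convolution with a Bessel probability kernel whose $j$th moments are $O(\eta^j)$. It is uniformly bounded in each norm $\|\cdot\|_{\eta,n}$, so (20) gives $\langle\|\Psi_t\tilde\mu_t\|_{\eta,n}\rangle_q\lesssim(\eta/\rho)^{d/2}$ for each $n$. Hölder's inequality between the indices $0$ and a sufficiently large $n$ yields

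$$\langle\|\Psi_t\tilde\mu_t\|_\eta\rangle_q\lesssim(\rho/\eta)^{1/8},\qquad 0\le t\le\eta^\gamma .$$

Rapid decrease of $f_k$ and (18) give $|\mu_t|_F\lesssim\eta\|\Psi_t\tilde\mu_t\|_\eta$. Hence the times before $\eta^\gamma$ contribute $\lesssim\eta^{1+\gamma/2}(\rho/\eta)^{1/8}$ to $\Phi(K^\eta\mu)$. At $t=\eta^\gamma$ the operator $\Psi_t$ is the identity. By (18) and (33) at scale $\eta$, the later times contribute $\lesssim\omega(\eta)(\rho/\eta)^{1/8}$. This proves (34).

The theorem now follows from (24). Let $|r|\le\rho$ and $\eta\le\rho\le1$. For atoms of size at least $\eta$ we use (33). For smaller atoms we use (34) for $\theta^\eta$, and (18) with (25) for $\theta^0$. Since $h>\beta$, another use of (25) gives

$$\langle\Delta_r\theta^\eta-\Delta_r\theta^0\rangle_q\lesssim\omega(\eta)+\sum_{\rho_i\ge\eta}(\eta/\rho_i)^\beta\omega(\rho_i)\lesssim(\eta/\rho)^\beta\omega(\rho). \tag{35}$$

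For $\eta\le|r|\le1$, take $\rho=|r|$ and use (31) to obtain (4). Any separation in the torus is a sum of boundedly many vectors of length at most one. Thus (35) with $\rho=1$ bounds the left side by $C\eta^\beta$ for every $r$, and this gives (4) also for $|r|>1$. Equation (5) follows by the triangle inequality. Finally, both fields have zero spatial mean, so averaging over $r$ gives $\langle\theta^\eta(x)-\theta^0(x)\rangle_q\lesssim\eta^\beta$. Hölder's inequality with $q=N$ proves (6). ∎

The second-moment estimates also supply the periodic spectral gap left open in [7], with a constant independent of the number of points. Let $\mathcal H_N=-\frac12\sum_n(\sum_{i=1}^N\sigma_n(y_i)\cdot\nabla_i)^2$. For $g=1$ and ordinary diffusivity $\kappa$, the closed moment equations say that $E(K_t^\eta)^{\otimes N}=e^{-t(\mathcal H_N-\kappa\triangle)}$. Suppose $\Theta$ has mean zero in one variable. Applying (9) and (12) in that variable, and contraction in the others, bounds the norm of its image by $Ce^{-ct}\|\Theta\|_{L^2}$.

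The complement of the constants is an orthogonal sum of invariant subspaces of such functions. By self-adjointness, the spectrum there lies in $[c,\infty)$. Letting $\kappa\to0$ gives $(\Theta,\mathcal H_N\Theta)\ge c\|\Theta\|_{L^2}^2$ for all smooth mean-zero $\Theta$ and all $N$. This argument needs only uniform mean-square decay, which was first established on the torus in [10].

Physically, the theorem expresses the loss of memory in the cascade. The dissipation range does disturb the scalar, and hyperdiffusion can even create new extrema. However, the eddies at each scale convert any localized pattern partly into the most persistent one, which is the content of (26). No disturbance can therefore outlast the signal on which it is superposed, as (32) shows. The argument applies to each moment separately, so it covers the rare events that govern high orders.

In Kraichnan's model, then, any scaling law of $S_q^0$ holds with the same exponent and amplitude for every dissipation mechanism in our class, as soon as $|r|/\eta$ is large. An apparent dependence on the order of hyperdiffusion is a finite-size effect, as was argued for shell models in [3]. The theorem does not compute the ideal exponents, and we do not expect $\beta$ to be optimal. Its constants depend on $g$ and $\alpha$, so it does not cover the simultaneous limits of infinite Prandtl number or of $p\to\infty$, the latter being the regime of [4]. The proof also uses homogeneity, and the corresponding estimate for the walled domains of [7] is not established here.

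---

[1] A. N. Kolmogorov, Dokl. Akad. Nauk SSSR **30**, 301 (1941).

[2] E. Lévêque and Z.-S. She, Phys. Rev. Lett. **75**, 2690 (1995).

[3] V. S. L'vov, I. Procaccia and D. Vandembroucq, arXiv:chao-dyn/9803014.

[4] U. Frisch, S. Kurien, R. Pandit, W. Pauls, S. S. Ray, A. Wirth and J.-Z. Zhu, arXiv:0803.4269.

[5] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[6] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov and G. Falkovich, Phys. Rev. Lett. **76**, 2706 (1996). For a review see G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

[7] G. Eyink and J. Xin, "Universality of the inertial-convective range in Kraichnan's model of a passive scalar" (1996); "Existence and uniqueness of $L^2$-solutions at zero-diffusivity in the Kraichnan model of a passive scalar," arXiv:chao-dyn/9605008.

[8] V. Hakulinen, arXiv:math-ph/0210001.

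[9] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002).

[10] K. Rowan, Arch. Ration. Mech. Anal. **248**, 93 (2024); and arXiv:2512.02853.

[11] L. Galeati, F. Grotto and M. Maurelli, arXiv:2407.16668.

[12] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

[13] D. Luo and B. Tang, arXiv:2611.12003.

[14] M. Bagnara and U. Pappalettera, arXiv:2612.46979.

[15] M. Avellaneda and F.-H. Lin, Comm. Pure Appl. Math. **40**, 803 (1987).

[16] N. V. Krylov and B. L. Rozovskii, J. Soviet Math. **16**, 1233 (1981).

[17] V. E. Zakharov, V. S. L'vov and G. Falkovich, *Kolmogorov Spectra of Turbulence I* (Springer, 1992).

[18] V. I. Belinicher and V. S. L'vov, Sov. Phys. JETP **66**, 303 (1987).

[19] E. M. Stein and G. Weiss, Trans. Amer. Math. Soc. **87**, 159 (1958).

[20] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973).
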